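# Uniform approximation on Riemann surfaces of infinite genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed subset $E$ of an open Riemann surface is an *approximation set* if every function continuous on $E$ and holomorphic inside $E$ is a uniform limit of global holomorphic functions. In finite genus these sets are described by Arakelian's topological conditions. In infinite genus those conditions are not sufficient, and the description has been an open problem since the 1970s.

We give a necessary and sufficient condition which is valid on every open Riemann surface. It adds one local inequality, comparing sums of simple fractions with meromorphic functions which have the same principal parts. For sets which remain approximation sets after compact modifications, the inequality reduces to a Cauchy estimate for holomorphic 1-forms on compact bordered subsurfaces. For preimages of plane sets under finite-sheeted coverings, it reduces to the Blaschke condition on the branch points.

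We also construct a closed set on which Runge's theorem holds while Mergelyan's fails.

**Contents.** 0. Introduction. 1. Preliminaries. 2. Gluing a global function from local pieces. 3. The approximation theorem. 4. Stable approximation sets. 5. Practical criteria. 6. Behaviour at boundary points. 7. Appendix: duality.

## 0. Introduction

### 0.1. Motivations

Let $R$ be an open Riemann surface and $E\subset R$ a closed set. Let $A(E)$ consist of the functions, bounded or not, which are continuous on $E$ and holomorphic in its interior. Call $E$ an *approximation set* if for every $f\in A(E)$ and $\varepsilon>0$ there is $g\in\mathcal O(R)$ with $|f-g|<\varepsilon$ on $E$. The following facts are classical:

1. A compact set is an approximation set if and only if it has no holes (Mergelyan; Bishop [3]).
2. A closed subset of a plane domain is an approximation set if and only if its complement in the one-point compactification is connected and locally connected (Arakelian [1]).
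3. Arakelian's conditions are necessary on every $R$, and sufficient in finite genus. In infinite genus they are not sufficient, and no topological condition can replace them [10, 16].

The problem of describing approximation sets in infinite genus goes back to [10, 16]. It is listed as an outstanding open problem in [7, §1.2]. Here we give such a description.

### 0.2. The finite-genus case

One proves Arakelian's theorem by approximating on larger and larger compact pieces of $E$. Each step leaves a small mismatch, which is removed with a Cauchy kernel. The correction is small on all of $E$ because the kernel is bounded on $E$ away from its pole. In finite genus such a kernel comes from a compact surface which contains $R$.

### 0.3. Growth conditions

Suppose that a meromorphic function $k$ has a single pole, lying off $E$, and that $g\in\mathcal O(R)$ approximates $k$ on $E$. Then $k-g$ has the same pole and is bounded on $E$. So approximation solves a Mittag-Leffler problem with a growth condition at the ideal boundary.

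With infinitely many handles this problem may have no solution. On the curve $w^2=\sin\pi z$, for example, every holomorphic function bounded over the half-plane $\operatorname{Re}z>0$ depends on $z$ only. We show that bounded solvability of this Mittag-Leffler problem, with a suitable uniformity, is the only condition missing from Arakelian's theorem.

### 0.4. The principal results

The general answer is Theorem 3.2. A closed set is an approximation set if and only if it satisfies Arakelian's conditions and its *distortions* are finite. A distortion measures how much a sum $\sum c_j/(z-q_j)$, with poles in one coordinate disk and off $E$, must grow on $E$ when it is made into a meromorphic function on $R$.

Theorem 4.8 treats the sets which remain approximation sets after compact modifications. Here the answer mentions no global functions. It is the estimate
$$|\omega(a)|\le C\int_{\partial W}|\omega|$$
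for holomorphic 1-forms on compact bordered surfaces $W$ exhausting the interior of $E\cup K$, for each compact $K$.

Section 5 verifies this estimate under a condition on Green functions. It also gives an explicit necessary and sufficient condition for preimages of plane sets under finite-sheeted coverings (Theorem 5.3).

The two criteria can differ only at points of $\partial E$ (Theorem 4.5). Theorem 6.2 shows that they do differ, and that the uniformity in Theorem 3.2 cannot be dropped.

Two technical statements carry the proofs. Proposition 2.2 arranges the induction so that corrections are needed only outside the interior of $E$. Lemma 4.4 converts bounded solutions in the interior into solutions continuous up to the boundary, with an absolute constant.

### 0.5. Historic remarks

Gauthier and Hengartner [10] proved the necessity of Arakelian's conditions and gave the first counterexample to their sufficiency. Scheinberg [16] proved sufficiency for sets of essentially finite genus. Forstnerič [6, §5] proved it on surfaces which carry bounded solution operators for $\bar\partial$. Boivin [4] characterized the sets which allow the stronger, Carleman, approximation. The survey [5] gives further references.

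Our induction modifies that of Rosay and Rudin [14], and uses Vitushkin's localization operator. The pole points of Section 4 are the simple-pole version of Hayashi's pole set, introduced to study bounded analytic functions [11, 9]. The conditions of Section 5 are those of Widom [18] and Selberg [17] for the existence of bounded analytic functions and sections. The surface of Section 6 exploits Myrberg's phenomenon [12], in the manner of Hayashi's examples.

## 1. Preliminaries

### 1.1. Notations

The surface $R$ is connected and non-compact. Write $X^\circ$ for the interior of $X$, and $\|f\|_X=\sup_X|f|$. The operator $\bar\partial$ acts on distributions.

A *disk at* $a\in R$ is a relatively compact open set $U$ with a biholomorphic coordinate $z\colon U\to\{|z|<3\}$ such that $z(a)=0$. We identify $U$ with its image in $\mathbb P^1$, and put $U_r=\{|z|<r\}$. Distributions with compact support in $U$ are extended to $R$ by zero.

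### 1.2. Arakelian sets

A *hole* of a closed set $F$ is a relatively compact component of $R\smallsetminus F$. The union $\widehat F$ of $F$ and its holes is closed and has no holes. It increases with $F$, and is compact if $F$ is. For compact $K$ put $E_K=\widehat{E\cup K}$.

**Definition 1.1.** A closed set $E$ is *Arakelian* if it has no holes and $E_K\smallsetminus E$ is relatively compact for every compact $K$.

This is the usual restatement of the conditions of Section 0.1; see [6, §5].

**Lemma 1.2.**

1. *An intersection of two closed sets without holes has no holes.*
2. *If $F$ has no holes and $U$ is a disk, then $F\cap\overline U_2$ has connected complement in $\mathbb C$.*
3. *If $E$ is Arakelian, so is $E_K$. Moreover, $E_K=E\cup K'$ for a compact $K'\supset K$, and $E_K\ne R$ if $E\ne R$.*

*Proof.* Each component of the complement of the intersection contains a component of the complement of one of the two sets. This gives (1).

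A bounded component of $\mathbb C\smallsetminus(F\cap\overline U_2)$ lies in $U_2$ and has its boundary in $F$. It would be a hole of $F$, which gives (2).

For (3), note that $(E_K)_L=E_{K\cup L}$, and take $K'=K\cup\overline{E_K\smallsetminus E}$. If $E\ne R$, then $R\smallsetminus E$ is not relatively compact, so $K'$ does not cover it. ∎

### 1.3. Classical tools

We use the following published results.

- **(A)** The first Cousin problem is solvable on every open Riemann surface [2]. In particular, each point is the only pole, and a simple one, of some meromorphic function.
- **(B)** If $X\subset R$ is compact and has no holes, then $\mathcal O(R)$ is dense in $A(X)$ [3]. For $R=\mathbb C$ this is Mergelyan's theorem.
- **(C)** Let $X\subset\mathbb C$ be compact with connected complement, and let $b$ be bounded and holomorphic in $X^\circ$. Then $b$ is a pointwise limit in $X^\circ$ of polynomials $P$ with $\|P\|_X\le\|b\|_{X^\circ}$ (Farrell–Rubel–Shields; see [8, Ch. VI, §5]).
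- **(D)** Every approximation set is Arakelian [10, 16].
- **(E)** Let $W$ be a relatively compact domain with analytic boundary, and $b\in L^\infty(\partial W)$. Suppose that $\int_{\partial W}b\,\omega=0$ for all 1-forms $\omega$ holomorphic on $\overline W$. Then $b$ is the boundary function of a bounded holomorphic function in $W$ [13, 15].

For a bounded measurable $\alpha$ supported in the unit disk, the Cauchy transform
$$\mathcal C\alpha(z)=\frac1\pi\int\frac{\alpha(\zeta)}{z-\zeta}\,dA(\zeta)$$
is continuous on $\mathbb P^1$, vanishes at $\infty$, and satisfies $\bar\partial\,\mathcal C\alpha=\alpha$. Hölder's inequality gives $\|\mathcal C\alpha\|_{\mathbb P^1}\le c\|\alpha\|_{L^3}$.

For $\chi\in C_c^\infty(U_1)$ and $g$ continuous in $U$, put $T_\chi g=\chi g-\mathcal C(g\bar\partial\chi)$. This function is continuous on $\mathbb P^1$, vanishes at $\infty$, and satisfies
$$\bar\partial T_\chi g=\chi\,\bar\partial g,\qquad \|T_\chi g\|_{\mathbb P^1}\le c_\chi\|g\|_{U_1}.\tag{1.1}$$

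## 2. Gluing a global function from local pieces

### 2.1. Transplantation of singularities

Given a disk $U$, let $\mathcal S(E,U)$ consist of the continuous functions $\varphi$ on $\mathbb P^1$ such that $\varphi(\infty)=0$ and $\bar\partial\varphi$ is supported in a compact subset of $U_1\smallsetminus E^\circ$.

**Definition 2.1.** Say that $E$ *allows transplantation at* $a$ if for every compact $K$ there are a disk $U$ at $a$ and a constant $C$ with the following property. For every $\varphi\in\mathcal S(E,U)$ there is a continuous function $\Phi$ on $E\cup K$ such that
$$\bar\partial\Phi=\bar\partial\varphi\ \text{ in }(E\cup K)^\circ,\qquad \|\Phi\|_{E\cup K}\le C\|\varphi\|_{\mathbb P^1}.$$

When checking this property one may enlarge $K$.

### 2.2. The gluing

**Proposition 2.2.** *If an Arakelian set $E$ allows transplantation at every point outside $E^\circ$, then $E$ is an approximation set.*

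*Proof.* Take compact sets $\varnothing=K_0\subset K_1\subset\cdots$ whose interiors cover $R$, and put $E_n=E_{K_n}$. Thus $E_0=E$. Given $f_0\in A(E)$ and $\varepsilon>0$, it is enough to construct $f_n\in A(E_n)$ with
$$\|f_{n+1}-f_n\|_{E_n}<2^{-n-1}\varepsilon.$$
The limit is then holomorphic on $R$ and within $\varepsilon$ of $f_0$ on $E$.

Suppose that $f_n$ is constructed. The set $Z=\overline{E_{n+1}\smallsetminus E_n}$ is compact and disjoint from $E^\circ$. Write $E_{n+1}=E\cup K'$, and apply Definition 2.1 with $K'$ at each point of $Z$. Select finitely many of the resulting disks $U^j$, with constants $C_j$, so that the $U^j_1$ cover $Z$.

Choose $\chi_j\in C_c^\infty(U_1^j)$ such that $\chi=\sum\chi_j$ equals 1 near $Z$. Choose a compact $L$ without holes which contains all the $U^j$.

Let $\eta>0$. By Lemma 1.2 and (B), there is $P\in\mathcal O(R)$ with $|f_n-P|\le\eta$ on $E_n\cap L$. By Tietze's theorem, $f_n-P$ extends from $E_n$ to a continuous function $g$ on $E_n\cup L$ with $\|g\|_L\le\eta$.

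Since $g$ is holomorphic in $E_n^\circ$, the functions $\varphi_j=T_{\chi_j}g$ lie in $\mathcal S(E,U^j)$. Let $\Phi_j$ be given by Definition 2.1, and put
$$f_{n+1}=P+g-\sum_j\Phi_j\qquad\text{on }E_{n+1}.$$
This function is continuous. In $E_{n+1}^\circ$ it satisfies $\bar\partial f_{n+1}=(1-\chi)\bar\partial g$. The right side vanishes near $Z$, and it vanishes in $E_{n+1}^\circ\smallsetminus Z\subset E_n^\circ$. Hence $f_{n+1}\in A(E_{n+1})$.

On $E_n$ we have $P+g=f_n$, so $|f_{n+1}-f_n|\le\eta\sum_jC_jc_{\chi_j}$ there. The sum does not depend on $\eta$, which can be taken as small as needed. ∎

## 3. The approximation theorem

### 3.1. Distortions

Given a disk $U$, consider the compact set
$$X=(E\cap\overline U_2)\cup\{2\le|z|\le\infty\}\subset\mathbb P^1.$$
Let $\Sigma(E,U)$ be the space of finite sums
$$\rho=\sum_j\frac{c_j}{z-q_j},\qquad q_j\in U_1\smallsetminus E.$$
A *realization* of $\rho$ is a meromorphic function $f$ on $R$ such that $f-\rho$ is holomorphic in $U$ and $f$ has no poles outside $U$.

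**Definition 3.1.** For a compact $K\supset U$, the *distortion* is
$$\Delta(E,U,K)=\sup_{\|\rho\|_X\le1}\ \inf_f\ \|f\|_{(E\cup K)\smallsetminus U_2}\in[0,\infty].$$
Here $\rho\in\Sigma(E,U)$, and $f$ runs over the realizations of $\rho$.

If $R\subset\mathbb C$ and $z$ is an affine coordinate, then $\rho$ realizes itself, so $\Delta\le1$. Thus the next theorem contains Arakelian's.

### 3.2. The criterion

**Theorem 3.2.** *For a closed subset $E$ of an open Riemann surface $R$ the following conditions are equivalent:*

1. *$E$ is an approximation set;*
2. *$E$ is Arakelian, and for every $f\in A(E)$ there is $g\in\mathcal O(R)$ such that $f-g$ is bounded on $E$;*
3. *$E$ is Arakelian, and all the distortions $\Delta(E,U,K)$ are finite;*
4. *$E$ is Arakelian, and at every point outside $E^\circ$ there is a disk $U$ such that $\Delta(E,U,K)<\infty$ for all compact $K\supset U$.*

Let $B$ be the closure of $\Sigma(E,U)$ in $C(X)$. We first show that $B$ is large enough.

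**Lemma 3.3.** *If $E$ has no holes and $\varphi\in\mathcal S(E,U)$, then $\varphi|_X\in B$.*

*Proof.* Take $\chi\in C_c^\infty(U_1)$ equal to 1 near the support of $\bar\partial\varphi$. By (1.1) and Liouville's theorem, $T_\chi\varphi=\varphi$.

Let $\eta>0$. By Lemma 1.2 and Mergelyan's theorem, there is a polynomial $P$ with $|P-\varphi|<\eta$ in a neighborhood $N$ of $E\cap\overline U_2$. Take a cut-off function $0\le\psi\le1$ which is supported in $N$ and equals 1 near $E\cap\overline U_2$. Put $g=\varphi+\psi(P-\varphi)$. Then $\|T_\chi g-\varphi\|_{\mathbb P^1}\le c_\chi\eta$.

The function $T_\chi g$ vanishes at $\infty$ and is holomorphic off a compact subset of $U_1\smallsetminus E$. So on $X$ it is a Cauchy integral over a contour in $U_1\smallsetminus E$. The Riemann sums of this integral lie in $\Sigma(E,U)$ and converge uniformly on $X$. ∎

*Proof of Theorem 3.2.* The implication (1)⇒(2) follows from (D), and (3)⇒(4) is trivial.

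(2)⇒(3). Fix $U$. Elements of $B$ are holomorphic in $\{|z|>2\}$ and in $E^\circ\cap U$. Let $\mathcal F$ be the space of pairs $(\varphi,f)$ with $\varphi\in B$ such that:

- $f$ is continuous on $R\smallsetminus U_2$, holomorphic in $R\smallsetminus\overline U_2$, and bounded on $E\smallsetminus U_2$;
- $f-\varphi$ extends from $U\smallsetminus U_2$ to a function $H\in\mathcal O(U)$.

Equip $\mathcal F$ with the seminorms $\|\varphi\|_X$ and $\|f\|_{(E\cup K)\smallsetminus U_2}$, for compact $K\supset U$. By the maximum principle these seminorms control $\|H\|_U$. Hence $\mathcal F$ is a Fréchet space.

The projection $\mathcal F\to B$ is surjective. Indeed, given $\varphi\in B$, use (A) to write $\varphi=f-H$ on $U\smallsetminus\overline U_2$, with $f\in\mathcal O(R\smallsetminus\overline U_2)$ and $H\in\mathcal O(U)$. The function equal to $f$ on $E\smallsetminus\overline U_2$ and to $\varphi+H$ on $E\cap U$ lies in $A(E)$. By (2), subtracting a suitable $g\in\mathcal O(R)$ from both $f$ and $H$ makes it bounded. This gives an element of $\mathcal F$ over $\varphi$.

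By the open mapping theorem, for every $K$ there is $C$ such that each $\varphi\in B$ has a preimage with
$$\|f\|_{(E\cup K)\smallsetminus U_2}\le C\|\varphi\|_X.$$
If $\varphi=\rho\in\Sigma(E,U)$, then $f$ continues into $U$ as $\rho+H$, and so is a realization of $\rho$. Thus $\Delta(E,U,K)\le C$.

(4)⇒(1). By Proposition 2.2 it is enough to check transplantation, using the disk $U$ of (4) and any compact $K\supset U$. Put $\Delta=\Delta(E,U,K)$, and let $\varphi\in\mathcal S(E,U)$. By Lemma 3.3,
$$\varphi|_X=\sum_k\rho_k,\qquad \rho_k\in\Sigma(E,U),\qquad \sum_k\|\rho_k\|_X\le2\|\varphi\|_{\mathbb P^1}.$$
Choose realizations $f_k$ of $\rho_k$ with $\|f_k\|_{(E\cup K)\smallsetminus U_2}\le(\Delta+1)\|\rho_k\|_X$. The function $H_k=f_k-\rho_k$ is holomorphic in $U$. It is bounded by $(\Delta+2)\|\rho_k\|_X$ on $U\smallsetminus U_2$, hence on $U$. Put
$$\Phi=\sum_kf_k\ \text{ on }(E\cup K)\smallsetminus U_2,\qquad \Phi=\varphi+\sum_kH_k\ \text{ on }U.$$
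Both series converge uniformly, and the two formulas agree on $U\smallsetminus U_2$. So $\Phi$ satisfies Definition 2.1 with $C=2\Delta+5$. ∎

## 4. Stable approximation sets

The distortion involves functions on all of $R$, with arbitrarily many poles. We now replace it by a condition which involves one pole and only the interior of $E\cup K$.

### 4.1. Pole points and free points

**Definition 4.1.** A point $a$ of an open set $G$ in a Riemann surface is a *pole point of* $G$ if some meromorphic function $h$ on $G$ has a simple pole at $a$ and is bounded outside every neighborhood of $a$.

A point $a\in R$ is *free for* $E$ if it is a pole point of $(E\cup K)^\circ$ for every compact neighborhood $K$ of $a$.

Being a pole point depends only on the component of $G$ containing $a$, and passes to smaller open sets. Consequently, a point free for $E$ is free for every closed $E'$ such that $E'\smallsetminus E$ is relatively compact.

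**Lemma 4.2.** *Let $a$ be a pole point of $G$. Then there is a holomorphic map $w\colon G\to\mathbb P^1$ such that $U=\{|w|<3\}$, with the coordinate $w$, is a disk at $a$. This disk can be made arbitrarily small.*

*Proof.* The function $1/h$ is a coordinate in a small neighborhood of $a$, and is bounded away from 0 outside that neighborhood. Take $w=M/h$ with $M$ large. ∎

If $\varphi$ is continuous on $\mathbb P^1$ and $\bar\partial\varphi$ is supported in the unit disk, we obtain
$$\bar\partial(\varphi\circ w)=\bar\partial\varphi\ \text{ in }G,\qquad \|\varphi\circ w\|_G\le\|\varphi\|_{\mathbb P^1}.\tag{4.1}$$
This is transplantation, except that $\varphi\circ w$ need not extend continuously to $\partial G$.

### 4.2. Correction at the boundary

**Definition 4.3.** Let $F$ be closed. A bounded continuous function $u$ on $F^\circ$ is *admissible* if every point of $\partial F$ has a neighborhood $V$ in $R$ such that $u=c+b$ on $V\cap F^\circ$, with $c$ continuous in $V$ and $b$ holomorphic in $V\cap F^\circ$.

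**Lemma 4.4.** *Suppose that $F$ has no holes and every point of $\partial F$ is free for $F$. Then for every admissible $u$ there is a continuous function $\Phi$ on $F$ such that*
$$\bar\partial\Phi=\bar\partial u\ \text{ in }F^\circ,\qquad \|\Phi\|_F\le6\|u\|_{F^\circ}.$$

*Proof.* Let $m=\|u\|_{F^\circ}$; we may assume $m>0$. It is enough to find $v\in C(F)$ and an admissible $u'$ with
$$\bar\partial u=\bar\partial v+\bar\partial u'\ \text{ in }F^\circ,\qquad \|v\|_F\le3m,\qquad \|u'\|_{F^\circ}\le m/2.\tag{4.2}$$
One then repeats the construction with $u'$, and sums the resulting functions $v$.

At each $p\in\partial F$, Lemma 4.2 gives a map $w_p$, defined on an open set containing $F^\circ$ and $p$, and a disk $U^p=\{|w_p|<3\}$. In the decomposition $u=c+b$ near $p$ we may assume $c(p)=0$. Take $U^p$ so small that the decomposition holds there with $|c|\le m$. Then $|b|\le2m$.

Choose a smooth locally finite partition of unity $\chi_0,\chi_1,\dots$ on $R$ such that $\chi_0$ vanishes near $\partial F$, and each $\chi_j$ with $j\ge1$ has compact support in some $U_1^p$. Denote the corresponding data by $U^j,w_j,c_j,b_j$.

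By Lemma 1.2 and (C), there are polynomials in $w_j$ which are bounded by $2m$ on $F\cap\overline U{}^j_2$ and converge to $b_j$ pointwise in $F^\circ\cap U_2^j$. For such a polynomial $P_j$, put $\alpha_j=(P_j-b_j)\bar\partial\chi_j$ on $F^\circ\cap U^j$ and $\alpha_j=0$ elsewhere. Dominated convergence makes $\|\alpha_j\|_{L^3}$ as small as we like. So we can fix $P_j$ such that
$$\|\mathcal C\alpha_j\|_{\mathbb P^1}\le2^{-j-1}m,$$
where the transform is taken in the coordinate $w_j$. Put
$$v=\chi_0u+\sum_{j\ge1}\chi_j(c_j+P_j),\qquad u'=-\sum_{j\ge1}(\mathcal C\alpha_j)\circ w_j.$$

The function $v$ is continuous on $F$. At each point it is a convex combination of numbers of modulus at most $3m$. In $F^\circ$ we have $v-u=\sum\chi_j(P_j-b_j)$, so $\bar\partial(v-u)=\sum\alpha_j$. By (4.1) this equals $-\bar\partial u'$, which proves (4.2).

It remains to check that $u'$ is admissible. Fix $p\in\partial F$. The finitely many terms of $u'$ with $p\in\operatorname{Supp}\chi_j$ are continuous in a full neighborhood of $p$. Some neighborhood $V$ of $p$ misses the supports of all the other $\chi_j$. The remaining terms are holomorphic in $V\cap F^\circ$, and their sum converges uniformly. ∎

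**Theorem 4.5.** *Let $E$ be Arakelian.*

1. *If every point outside $E^\circ$ is free, then $E$ is an approximation set.*
2. *If $E$ is an approximation set, then every point $a$ outside $E$ is free. Moreover, $a$ is the only pole, and a simple one, of a meromorphic function on $R$ which is bounded on $E$.*

*Proof.* (1) We check transplantation at $a\notin E^\circ$. Enlarge $K$ to a neighborhood of $a$, and put $F=E_K$. By Lemma 1.2, $a$ is a pole point of $F^\circ$. The points of $\partial F$ lie outside $E^\circ$, so they are free for $F$.

Take $w$ and $U\Subset F^\circ$ from Lemma 4.2. For $\varphi\in\mathcal S(E,U)$, the function $\varphi\circ w$ is bounded and continuous in $F^\circ$. It is holomorphic off a compact subset of $F^\circ$, hence admissible. Now (4.1) and Lemma 4.4 give transplantation with $C=6$. Apply Proposition 2.2.

(2) By (A), take $k$ with a single simple pole at $a$. Subtract from $k$ a function of $\mathcal O(R)$ which approximates it on $E$. ∎

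### 4.3. Cauchy constants

Fix a local coordinate $z$ vanishing at $a$, and write $\omega(a)$ for $(\omega/dz)(a)$. An *exhaustion* of a domain $G\ni a$ is an increasing sequence of relatively compact subdomains $W_n\ni a$ with analytic boundaries and with union $G$.

**Definition 4.6.** The *Cauchy constant* $\kappa(W,a)$ is the least $\kappa$ such that
$$|\omega(a)|\le\kappa\int_{\partial W}|\omega|$$
for all 1-forms $\omega$ holomorphic on $\overline W$.

In the plane, Cauchy's formula gives $\kappa\le1/(2\pi\operatorname{dist}(a,\partial W))$. When $W$ has handles, $\kappa$ can grow with $W$.

**Lemma 4.7.** *Let $G\subset R$ be a domain which is not dense, and let $(W_n)$ be an exhaustion of $G$. Then $a$ is a pole point of $G$ if and only if the constants $\kappa(W_n,a)$ are bounded.*

This is a standard duality argument, given in the Appendix.

### 4.4. The stable criterion

Call an Arakelian set $E$ a *stable approximation set* if every Arakelian set which coincides with $E$ outside a compact set is an approximation set.

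**Theorem 4.8.** *For an Arakelian set $E\ne R$ the following conditions are equivalent:*

1. *$E$ is a stable approximation set;*
2. *every point of $R$ is the only pole, and a simple one, of a meromorphic function on $R$ which is bounded on $E$ outside a compact set;*
3. *every point of $R$ is free for $E$;*
4. *for every compact $K$, every component $G$ of $(E\cup K)^\circ$ and every $a\in G$, the constants $\kappa(W_n,a)$ are bounded along an exhaustion of $G$.*

*If they hold, every Arakelian subset of $E$ is an approximation set too.*

*Proof.* Assume (1), and let $a\in R$. Take a relatively compact domain $V$ which contains $a$ and a point outside $E$. Put $E'=E\smallsetminus V$. Every component of $R\smallsetminus E'$ contains a component of $R\smallsetminus E$, so $E'$ has no holes. Also $E'_K\smallsetminus E'\subset(E_K\smallsetminus E)\cup V$. Hence $E'$ is Arakelian, and Theorem 4.5(2) applied to $E'$ gives (2).

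Clearly (2) implies (3). If (3) holds, all points are free for every closed $E'$ such that $E'\smallsetminus E$ is relatively compact. So Theorem 4.5(1) gives both (1) and the last assertion.

Finally, (3) says that every point of every $(E\cup K)^\circ$ is a pole point of that set. Since $E\cup K\ne R$, Lemma 4.7 shows that this is equivalent to (4). ∎

**Corollary 4.9.** *Arakelian's theorem holds on $R$ if and only if, for every Arakelian $F\ne R$, every point of $F^\circ$ is a pole point of $F^\circ$.*

*Proof.* If the theorem holds, every Arakelian set is a stable approximation set, and Theorem 4.8 applies. For the converse, use $F=E_K$ to verify condition (3). ∎

**Remark 4.10.** If $R$ has finite genus, embed it in a compact surface. For an Arakelian $E\ne R$, the Riemann–Roch theorem gives a function with a simple pole at $a$ and its only other pole at a point of $R\smallsetminus(E\cup K)$. So all points are free, and we recover the finite-genus theorem.

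## 5. Practical criteria

### 5.1. Critical values of Green functions

Let $g_W$ be the Green function of $W$. Put $s(W,a)=\sum_c g_W(c,a)$, where $c$ runs over the critical points of $g_W(\cdot,a)$, with multiplicities.

**Corollary 5.1.** *Let $E\ne R$ be Arakelian. Suppose that for every compact $K$ and every $a\in K^\circ$, the component of $E_K^\circ$ containing $a$ has an exhaustion with bounded $s(W_n,a)$. Then $E$ is a stable approximation set.*

*Proof.* Write $g_W(\cdot,a)=-\log|z|+\gamma_W+o(1)$ near $a$, and put $\theta=-2\partial g_W(\cdot,a)$. The form $\theta$ has residue 1 at $a$ and has zeros at the critical points. On $\partial W$, the measure $|\theta|/2\pi$ is harmonic measure for $a$.

For a nonzero holomorphic $\omega$, the function
$$\log|\omega/\theta|+g_W(\cdot,a)-\sum_cg_W(\cdot,c)$$
is subharmonic in $W$. Evaluate it at $a$ and use Jensen's inequality:
$$\log|\omega(a)|+\gamma_W-s(W,a)\le\log\Big(\frac1{2\pi}\int_{\partial W}|\omega|\Big).$$
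Thus $2\pi\kappa(W,a)\le e^{s(W,a)-\gamma_W}$. Since $\gamma_W$ increases with $W$, Lemma 4.7 shows that every point is free. ∎

**Remark 5.2.** If the Green function of the component $G$ tends to zero at the ideal boundary of $G$, one can exhaust $G$ by its superlevel sets. The hypothesis then becomes the Parreau–Widom condition $\sum_c g_G(c,a)<\infty$. Nothing is required of $R$ away from $E$.

### 5.2. Finite-sheeted coverings

Let $\pi\colon R\to\mathbb C$ be a proper holomorphic map. This includes all curves $w^2=P(z)$, where $P$ is entire with infinitely many zeros, all simple. Let $Y\ne\mathbb C$ be an Arakelian subset of $\mathbb C$. For $r>0$ let $Y_r$ be $Y\cup\{|z|\le r\}$ with its holes filled, and let $D_r$ be the component of $Y_r^\circ$ containing 0.

Since $Y_r$ has no holes and $Y_r\ne\mathbb C$, the domain $D_r$ is simply connected and has a Riemann map $\tau_r$ onto the unit disk.

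**Theorem 5.3.** *Let $Y\ne\mathbb C$ be closed. Then $E=\pi^{-1}(Y)$ is an approximation set if and only if $Y$ is Arakelian and, for every $r>0$,*
$$\sum_c\big(1-|\tau_r(c)|\big)<\infty,\tag{5.1}$$
*where $c$ runs over the critical values of $\pi$ in $D_r$. In this case $E$ is a stable approximation set.*

*Proof.* The map $\pi$ is proper and open, and it sends each component of the preimage of a domain onto that domain. Hence taking preimages commutes with taking interiors and with filling holes. So $E$ is Arakelian if and only if $Y$ is. By (D) we may assume that both are.

Suppose that $E$ is an approximation set. Take $a$ over a regular value outside $Y_r$, and let $h$ be the function of Theorem 4.5(2). It is bounded on $\pi^{-1}(Y_r)$. Consider the discriminant
$$\delta(\zeta)=\prod_{i<j}\big(h(p_i)-h(p_j)\big)^2,$$
where $p_1,\dots,p_d$ is the fiber over $\zeta$, listed with multiplicities. Near $\pi(a)$ exactly one branch of $h$ has a pole, so that branch differs from all the others. Since the monodromy is transitive, all branches are distinct, and $\delta\not\equiv0$. In $D_r$ the function $\delta$ is bounded and holomorphic, and it vanishes at the critical values. This gives (5.1).

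Conversely, assume (5.1). Given a compact $K$ and $a\in K^\circ$, choose $r$ with $|\pi|<r$ on $K$. Let $G$ be the component of $\pi^{-1}(D_r)$ containing $a$. By Theorem 4.8 it is enough to show that $a$ is a pole point of $G$.

Put $t=\tau_r\circ\pi$, and let $\beta$ be the Blaschke product with zeros $\tau_r(c)$. Let $W_s$ be the component of $\{|t|<s\}$ containing $a$. For suitable $s\uparrow1$ these domains form an exhaustion of $G$.

If $\omega$ is holomorphic on $\overline W_s$, so is the function $\beta(t)\,\omega/dt$. Therefore
$$\sigma(\zeta)=\sum_{p\in\overline W_s,\ t(p)=\zeta}\Big|\Big(\beta(t)\frac{\omega}{dt}\Big)(p)\Big|,$$
summed with multiplicities, is continuous for $|\zeta|\le s$ and subharmonic inside. Since $|\beta|\le1$,
$$\int_{|\zeta|=s}\sigma\,|d\zeta|\le\int_{\partial W_s}|\omega|.$$
Fix a small circle around $a$ on which $\beta(t)\ne0$. For $s$ near 1, Poisson's formula bounds $|\omega/dz|$ on this circle by $C\int_{\partial W_s}|\omega|$, with $C$ independent of $s$ and $\omega$. By the maximum principle $\kappa(W_s,a)\le C$. Apply Lemma 4.7. ∎

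**Example 5.4.** Let $Y=\{\operatorname{Re}z\ge0\}$. Near $\infty$ the domain $D_r$ coincides with the open half-plane, so $\tau_r$ extends conformally across $\infty$ by reflection. Condition (5.1) becomes
$$\sum_{\operatorname{Re}c>0}\frac{\operatorname{Re}c}{1+|c|^2}<\infty.$$
Thus approximation over $Y$ holds on $w^2=\cos\sqrt z$ and fails on $w^2=\sin\pi z$.

## 6. Behaviour at boundary points

The two conditions of Theorem 4.5 differ only on $\partial E$. We show that neither of them characterizes approximation sets.

### 6.1. A surface with infinitely many sheets

Put $\delta_n=4^{-n}$, $t_n=\delta_n^4$ and $r_n=1-2^{-n-1}$. Let $Q_0=\{|\operatorname{Re}z|<1,\ |\operatorname{Im}z|<1\}$. For $n\ge1$ let
$$Q_n=\{-\delta_n<\operatorname{Re}z<r_n,\ |\operatorname{Im}z|<\delta_n\},\qquad Q_n^+=Q_n\cap\{\operatorname{Re}z>0\}.$$
Choose a closed round disk
$$S_n\subset\{r_{n-1}<\operatorname{Re}z<r_n,\ \delta_{n+1}<\operatorname{Im}z<\delta_n\}.$$
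Then $S_n\subset Q_n^+$, and $S_n$ misses $\overline Q_k$ for all $k\ge1$ other than $n$.

By Schwarz's lemma there is $m_n\ge1$ with the following property. If $v\in\mathcal O(Q_n^+)$ is bounded by 1 and has $2m_n$ zeros in $S_n$, then $|v|\le t_n^2$ at the points $t_n$ and $4t_n$.

Take $m_n$ disjoint segments in $S_n$, and glue a copy of $Q_n$ (*sheet* $n$) crosswise to $Q_0$ (*sheet* 0) along them. The segments accumulate only at $1\notin Q_0$. So the result is an open Riemann surface $R$ with a holomorphic projection $\pi\colon R\to Q_0$.

Let $o$ be the origin of sheet 0, and let $I$ be the interval $[0,1)$ on that sheet. Let $L_n$ be the part of sheet $n$ where $\operatorname{Re}z<0$. Put
$$E^+=R\smallsetminus\bigcup_{n\ge0}L_n,\qquad E=R\smallsetminus L_0.$$
Both sets are Arakelian. Indeed, no $L_n$ is relatively compact, and a compact set meets only finitely many $\overline L_n$. It meets each of them inside a smaller compact rectangle adjacent to the right side. The complement of that rectangle in $L_n$ is connected and not relatively compact.

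**Lemma 6.1.**

1. *Every point of $R\smallsetminus I$ is a pole point of $R$.*
2. *Let $f$ be holomorphic and bounded by $M$ in $(E^+)^\circ$, and let $f_n$ be its branch on sheet $n$. Then $|f_0-f_n|\le2Mt_n$ at the points $t_n$ and $4t_n$.*

*Proof.* (1) Let $R_N$ be the surface obtained by attaching only sheets $1,\dots,N$. It is relatively compact in the surface built from slightly larger sheets. By (A), all its points are pole points.

Projecting the sheets $n>N$ to sheet 0 gives a holomorphic map $p_N\colon R\to R_N$. If $a\notin I$ and $N$ is large, then $p_N$ is one-sheeted over a neighborhood of $p_N(a)$. Pull back the function which exhibits $p_N(a)$ as a pole point.

(2) Over $Q_n^+$, sheets 0 and $n$ form a two-sheeted branched covering. So $(f_0-f_n)^2$ is holomorphic in $Q_n^+$. It is bounded by $4M^2$ and vanishes at the $2m_n$ ends of the segments. ∎

### 6.2. Runge without Mergelyan

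**Theorem 6.2.** *On this surface:*

1. *$E^+$ is an approximation set, but its boundary point $o$ is not free. In particular, $E^+$ is not a stable approximation set.*
2. *Every point outside $E$ is free, and every function holomorphic near $E$ is a uniform limit on $E$ of functions from $\mathcal O(R)$. Nevertheless, $E$ is not an approximation set.*

*Proof.* (1) The only point of $I$ outside $(E^+)^\circ$ is $o$. At all other points outside $(E^+)^\circ$, Lemma 6.1(1) and (4.1) give transplantation.

At $o$, given $K$, choose $N$ such that $K$ misses $\overline L_n$ for $n>N$. Apply Lemma 4.2 to $o\in R_N$, with a disk $U\subset\{|z|<1/2\}$. For $\varphi\in\mathcal S(E^+,U)$ put $\Phi=\varphi\circ w\circ p_N$. This function is continuous on $R$ and bounded by $\|\varphi\|_{\mathbb P^1}$. The difference $\bar\partial\Phi-\bar\partial\varphi$ is supported in $\bigcup_{n>N}\overline L_n$, which misses $(E^+\cup K)^\circ$. By Proposition 2.2, $E^+$ is an approximation set.

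Suppose that $o$ were free, and take $h$ as in Definition 4.1. Then $f=\pi\cdot h$ is bounded in $(E^+)^\circ$. The values $f_0(t_n)$ tend to the residue of $h$, which is not zero, while $f_n(t_n)=O(t_n)$. This contradicts Lemma 6.1(2).

(2) Points outside $E$ are free by Lemma 6.1(1). Let $E'$ be the union of $E$ and a small closed round disk about $o$. This set is Arakelian, and its interior contains $I$. By Theorem 4.5(1) it is an approximation set. Any function holomorphic near $E$ lies in $A(E')$ once the disk is small enough, and so can be approximated.

Now consider $\varphi=\sqrt{z/(z+1/4)}$, which is holomorphic off the segment $J=[-1/4,0]$ of sheet 0. By (A) there is $f\in\mathcal O(R\smallsetminus J)$ such that $f-\varphi$ is holomorphic near $J$. Then $f\in A(E)$. If $E$ were an approximation set, we could subtract a function of $\mathcal O(R)$ and make $f$ bounded on $E$. On sheet 0 we would have
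$$f_0(4t_n)-f_0(t_n)=2\delta_n^2+O(\delta_n^4).$$
The branches $f_n$ are holomorphic and uniformly bounded in the disks $|z|<\delta_n$. Cauchy's inequality gives
$$f_n(4t_n)-f_n(t_n)=O(t_n/\delta_n)=O(\delta_n^3).$$
By Lemma 6.1(2), the two left sides differ by $O(\delta_n^4)$. This is impossible for large $n$. ∎

**Remark 6.3.** For the set $E$, Lemma 6.1(1) gives every sum of simple fractions with poles off $E$ a realization bounded on $E$. So the existence of bounded realizations does not suffice in Theorem 3.2. The bound must be uniform in $\rho$.

## 7. Appendix: duality

*Proof of Lemma 4.7.* Let $a$ be a pole point, and normalize $h$ to have principal part $1/z$. The residue theorem gives $2\pi i\,\omega(a)=\int_{\partial W_n}h\omega$. Hence $2\pi\kappa(W_n,a)\le\|h\|_{G\smallsetminus W_1}$.

Conversely, suppose that $2\pi\kappa(W_n,a)\le M$ for all $n$. By the Hahn–Banach theorem there is $b_n\in L^\infty(\partial W_n)$ with $|b_n|\le M$ such that
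$$\int_{\partial W_n}b_n\,\omega=2\pi i\,\omega(a)$$
for all $\omega$ holomorphic on $\overline W_n$.

Let $k$ be meromorphic on $R$, with principal part $1/z$ at $a$ and no other poles. Then $b_n-k$ annihilates these forms. By (E), $b_n$ is the boundary function of some $h_n$ such that $h_n-k$ is bounded and holomorphic in $W_n$.

Since $G$ omits a disk, it has a Green function $g_G$. The maximum principle gives
$$|h_n|\le Me^{g_{W_n}(\cdot,a)}\le Me^{g_G(\cdot,a)}.$$
So the functions $h_n-k$ are locally uniformly bounded in $G\smallsetminus\{a\}$, and therefore in $G$. Along a subsequence, $h_n$ converges to a function $h$ with principal part $1/z$ and $|h|\le Me^{g_G(\cdot,a)}$. A Green function is bounded outside every neighborhood of its pole. Hence $a$ is a pole point. ∎
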